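\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\im}{im}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{The representation-finite EI categories with two objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the category algebra of a finite EI category with two objects to have finite representation type over an algebraically closed field of any characteristic $p$. For $p\notin\{3,5,7\}$ the answer is an explicit list, in terms of group actions, a graph of ordinary characters and Brauer trees. For these three primes we list several large classes and decide the remaining categories by a finite test on an integral quadratic form.
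\end{abstract}
\maketitle

\section{Introduction}

A finite category is called \emph{EI} if all its endomorphisms are invertible. Finite groups, finite posets and acyclic quivers are examples, and each of these classes has a classical criterion for finite representation type. Finite type passes to full subcategories, so the basic case of the general problem is that of two objects.

Let $k$ be an algebraically closed field of characteristic $p\geqslant0$, and let $\C$ be a connected skeletal finite EI category with two objects:
\[
\xymatrix{\C: & x \ar@(ld,lu)[]|{G} \ar[rr]^{X} & & y \ar@(rd,ru)[]|{H}}
\]
Here $X=\C(x,y)$ is an $(H,G)$-biset. Dietrich \cite{Di} treated free bisets and the case of two $p$-groups, and Li \cite{Li1} the case where $p$ does not divide $|G||H|$. The strongest general results we know are in \cite{Li2}. By Theorem 1.1 of that paper, if $k\C$ has finite type, then $G$ and $H$ have cyclic Sylow $p$-subgroups and one of them is transitive on $X$; for $p\geqslant5$ the theorem also restricts the action of $p$-subgroups. For $p\neq2,3$, Li classified the categories in which both groups are transitive or both are abelian. The cases called (b)+(1) and (b)+(2) in \cite{Li2}, where only one group is transitive, were left open, and so were $p=2$ and $p=3$.

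In view of Li's theorem, and passing to $\C^{\mathrm{op}}$ if necessary, \emph{we assume throughout that $G$ and $H$ have cyclic Sylow $p$-subgroups and that $H$ is transitive on $X$}. Fix $\alpha\in X$ and put
\begin{gather*}
G_0=\Stab_G(\alpha),\qquad H_0=\Stab_H(\alpha),\qquad H_1=\Stab_H(\alpha G),\\
N=H_1/H_0\cong G/G_0,\qquad \bar X=X/G=H/H_1,\qquad n=|\bar X|,\qquad s=|G|_p .
\end{gather*}

\begin{theorem}\label{modular}
Suppose that $p$ divides $|N|$. Then $k\C$ has finite type if and only if one of the following holds:
\begin{enumerate}
\item $H=H_1$ and $1/|G|_p+1/|H|_p>1/2$;
\item $p=2$, $|G|_2=|H|_2=2$, $H$ is $2$-transitive on $\bar X$, and $H_0$ has exactly three orbits on $\bar X$.
\end{enumerate}
\end{theorem}

Now suppose that $p\nmid|N|$. For each simple $kN$-module $S$ decompose $M_S=\Ind_{H_1}^HS$ into indecomposable modules. We call these the \emph{summands}, and we distinguish different occurrences of the same module. They have trivial source, and hence ordinary characters. A \emph{leaf} of a Brauer tree is an edge with a non-exceptional end of valency one. A summand is \emph{plain} if it is simple and is either projective or a leaf.

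Let $\Gamma_0$ be the bipartite graph on $\Irr(N)\sqcup\Irr(H)$ with $\langle\Ind_{H_1}^HS,\chi\rangle$ edges between $S$ and $\chi$. Form $\Gamma_1$ by attaching to each $S$ an \emph{arm} (a path) with $s-1$ new vertices. Form $\Gamma$ from $\Gamma_1$ by attaching an arm with $d-1$ new vertices to each $\chi$ which is the character of a plain summand, where $d$ is the order of a defect group of its block. We call a graph \emph{Dynkin} if its components are simply laced Dynkin diagrams.

\begin{theorem}\label{plain}
Suppose that $p\nmid|N|$ and that all summands are plain; this holds whenever the Sylow $p$-subgroups of $H$ act trivially on $X$. Then $k\C$ has finite type if and only if $\Gamma$ is Dynkin.
\end{theorem}

This settles case (b)+(1) in every characteristic. The next theorem completes the classification for $p=2$.

\begin{theorem}\label{two}
Let $p=2$ and let $|N|$ be odd. Then $k\C$ has finite type if and only if $\Gamma$ is Dynkin and every non-simple summand $U$ of any $M_S$ has composition length two and satisfies one of the following:
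\begin{enumerate}
\item $U$ is projective;
\item the block of $U$ has a defect group of order $4$, $M_S=U$, and $|G|$ is odd.
\end{enumerate}
\end{theorem}

For odd $p$ the Brauer trees matter. Give their vertices alternating signs $\eps_v=\pm1$. Write $P(T)$ for the projective cover of $T$, and $(A_1,\dots,A_j)$ for a uniserial module, listed from the top. A \emph{twig} is a non-exceptional vertex $v$ of valency $a\geqslant2$ whose edges are, in cyclic order, $E,T_1,\dots,T_{a-1}$, where the $T_i$ are leaves and $E$ is not. We attach eight types of modules to twigs, and signs to four of them.
\[
\begin{array}{c|cccccccc}
\text{type}&\mathrm{P1}&\mathrm{P2}&\mathrm{P3}&\mathrm{P4}&\mathrm{P5}&\mathrm{H1}&\mathrm{H2}&\mathrm{H3}\\ \hline
a&2&3&3&4&2&2&2&3\\
\text{module}&P(T_1)&P(T_1)&P(T_2)&P(T_2)&P(E)&(T_1,E)&(E,T_1)&(T_2,E,T_1)\\
\text{signs}&&-\eps_v&\eps_v&\text{both}&\text{both}&&&
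\end{array}
\]
For P5 we also require the other end of $E$ to be non-exceptional of valency two; its second edge is denoted by $E'$.

\begin{theorem}\label{main}
Let $p\geqslant11$ and $p\nmid|N|$. Then $k\C$ has finite type if and only if all of the following hold.
\begin{enumerate}
\item $\Gamma$ is Dynkin.
\item Every non-plain summand has one of the eight types, and has no composition factor in common with any other summand.
\item If a non-plain summand $U$ of $M_S$ is not of type {\rm P1}, then $M_S=U$ and $p\nmid|G|$.
\item If summands $U,U'$ in one block carry the signs $+$ and $-$ respectively, then they are the same summand and the block has no exceptional vertex.
\item Draw an arrow from a block $B$ to a block $B'$ whenever some $M_S$ is the direct sum of a module of type {\rm P1} in $B$ and a leaf in $B'$. The resulting quiver has no loops or oriented cycles.
\end{enumerate}
\end{theorem}

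For instance, let $G=1$ and let $X$ have $p\geqslant11$ points. The symmetric group $H=S_p$ gives finite type, while $H=\mathrm{AGL}_1(p)$ gives infinite type. When $p$ divides $|G|$ the answer is simpler and extends to $p=5,7$.

\begin{theorem}\label{pG}
Let $p\geqslant5$ divide $|G|$. Then $k\C$ has finite type if and only if $p\nmid|N|$ and one of the following holds:
\begin{enumerate}
\item $H=H_1$;
\item $p\nmid|H_1|$, $H_0$ has two orbits on $\bar X$, and every summand has composition length one or three.
\end{enumerate}
\end{theorem}

These theorems give an explicit list for all $p\notin\{3,5,7\}$. We do not have such a list for the remaining categories in characteristics $3$, $5$ and $7$, and Example \ref{sharp} shows that Theorem \ref{main} is false for $p=5,7$. These categories are decided by Theorem \ref{test}, a finite numerical test obtained by applying results of Bongartz to an explicit covering.

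Section 2 collects facts on cyclic blocks and matrix problems. Section 3 proves Theorem \ref{plain} and the necessity part of Theorem \ref{main}. Section 4 completes the proofs of the theorems above, and Section 5 contains the numerical test. Modules are finite-dimensional, and $|G|_p=1$ if $p=0$. The \emph{star} $(a,b,c)$ is the tree consisting of a centre and three arms with $a,b,c$ vertices. It is Dynkin unless it contains one of the stars $(2,2,2)$, $(1,3,3)$, $(1,2,5)$.

\section{Preliminaries}

\subsection{Cyclic blocks}
Let $B$ be the basic algebra of a block with cyclic defect group of order $d>1$. Let $e$ be the number of its simple modules and $m=(d-1)/e$ its exceptional multiplicity. The non-projective indecomposable modules are string modules over $B/\Soc B$, and they are multiplicity free if $m=1$. A \emph{hook} at a vertex $v$ of the Brauer tree is a non-projective uniserial module of maximal length winding around $v$. The simple hooks are the leaves. We use the following facts; see \cite{Al,GR,Gr,HL,Ja}.

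\smallskip
(B1) Green correspondence, induced by an exact functor preserving projectives, is a stable equivalence between $B$ and a symmetric Nakayama algebra with $e$ simple modules and Loewy length $d$. So the non-projective indecomposables correspond to integer intervals $[i,j]$ with $\ell$ elements, $1\leqslant\ell\leqslant d-1$, modulo translation by $e$. We call $\ell$ the \emph{level}. Irreducible maps add or delete an endpoint, and $\Omega[i,j]=[j+1,i+d-1]$. Modulo $d$, the level is additive on short exact sequences and vanishes on projectives. It is preserved by taking dual modules. The modules of level $\pm1$ are the hooks, and we normalize the signs so that the hooks at $v$ have level $\eps_v$ modulo $d$.

\smallskip
(B2) Give the exceptional vertex weight $d-e$ and all other vertices weight $1$. For an edge $T$ at $v$, let $b(v,T)$ be the weight of the part of the tree which $T$ separates from $v$. By additivity and induction from the leaves, $T$ has level $-\eps_vb(v,T)$ modulo $d$. Thus a uniserial module $(A_1,\dots,A_j)$ winding around $v$ has level $-\eps_v\sum b(v,A_i)$ modulo $d$. For a hook the sum is $d-1$.

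\smallskip
(B3) A non-projective indecomposable trivial source module with vertex of order $p^i$ has level $\ell d/p^i$, where $\ell\leqslant p^{i-1}$ and $\ell\equiv\pm1\pmod p$. This follows from the first main theorem of \cite{HL}. In particular, a trivial source hook has level $1$.

\smallskip
(B4) There is a simply connected, locally representation-finite Galois covering $\tilde B\to B$ with group $\mathbb Z$, to which all modules lift. Its stable category is the bounded derived category of a quiver of type $A_{d-1}$ \cite{Ha}, and its non-projective indecomposables are the intervals themselves. Its indecomposables have endomorphism ring $k$. A \emph{section} is a sequence $V_1,\dots,V_{d-1}$ of nested intervals of levels $1,\dots,d-1$. A section is a tilting object with hereditary endomorphism algebra of type $A_{d-1}$. Hence every representation of the corresponding quiver has the form $(\sHom(V_i,W))_i$, and a nonzero stable map between distinct members of a section has indecomposable cone.

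\smallskip
(B5) Let $d>2$. For a hook $Y$ at $v$ put $R_Y=\sHom(Y,-)$. We call its support the \emph{ray} of $Y$, of sign $\eps_v$. Over the Nakayama algebra these functors are the homogeneous components of the socle and of the top. So each non-projective indecomposable lies on exactly one ray of each sign, and a non-invertible map between indecomposables is nonzero under at most one $R_Y$. We have $R_{\Omega^{-1}Y}\cong\sHom(-,Y)^*$. For a leaf $T$, the $T$-components $\Soc_T$ and $\Top_T$ of socle and top agree on non-projective indecomposables with $R_T$ and $R_{\Omega^{-1}T}$.

\subsection{Matrix problems}
The reductions in this subsection are standard in spirit; see \cite[Chapter 2]{Ri}. Let $\K$ be a Hom-finite Krull--Schmidt $k$-category with finitely many indecomposables. A functor $F$ from $\K$ to vector spaces is \emph{thin} if $\dim F(W)\leqslant1$ for all indecomposable $W$. Its support is then a poset, in which $W\leqslant W'$ if $F(f)\neq0$ for some $f\colon W\to W'$. By Kleiner's theorem \cite{Kl}, the category of objects $W$ with a subspace of $F(W)$ has finite type if and only if this poset contains none of the \emph{critical} posets
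\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(\mathsf N,4).
\]
We call $F$ a \emph{chain functor} if it is thin and its poset is totally ordered. The functors $R_Y$ are chain functors. So are $\Soc_T$ and $\Top_T$ for a leaf $T$; they have length $d$, with $P(T)$ as last and first element respectively. So is evaluation at an end vertex of a quiver of type $A$.

\begin{lemma}\label{arms}
Let $R_1,\dots,R_r$ be chain functors with disjoint supports, of lengths $c_1,\dots,c_r$. Consider a matrix problem involving $W\in\K$ only through the spaces $R_i(W)$. Its finiteness is unchanged if $\K$ is replaced by the representations of quivers of types $A_{c_1},\dots,A_{c_r}$, and the $R_i$ by evaluation at end vertices. Likewise, attaching a path of type $A$ to a space is equivalent to choosing a flag in that space.
\end{lemma}

\begin{proof}
Modulo the morphisms killed by all $R_i$, both categories become the same product of categories of vector spaces with a flag. Passing to these quotients removes only finitely many indecomposables. For the last assertion, apply the same argument to the path together with its point of attachment.
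\end{proof}

Let $F,F_1,\dots,F_r$ be functors on $\K$. Call a subfunctor $F'\subseteq F$ \emph{separating} if every linear map of the form $F(W)\to F(W)/F'(W)\to F'(W')\subseteq F(W')$ is induced by a morphism $W\to W'$ killed by all $F_i$.

\begin{lemma}\label{split}
Suppose that $F$ is filtered by separating subfunctors. In a problem involving a flag in $F(W)$ and further data in the $F_i(W)$, the flag may be replaced by one flag, of the same length, in each layer of the filtration.
\end{lemma}

\begin{proof}
All choices of flags in the layers are induced by flags in $F(W)$. Let $f\colon W\to W'$ respect the induced flags. Split the filtrations compatibly with the given flags. Then $F(f)$ is the sum of a map respecting the flags and a map lowering the filtration. The latter is induced by a morphism $g$ killed by the $F_i$ and by the layers, and $f-g$ respects the flags. So the two categories agree modulo the morphisms killed by the $F_i$ and the layers.
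\end{proof}

\begin{lemma}\label{elim}
Let $R$ be a chain functor, and let $\K'$ be the category of objects $W$ with a flag of fixed length in $R(W)$. The indecomposables of $\K'$ lie over indecomposables of $\K$. Those over a given $W$ are finite in number and are totally ordered by the morphisms $1_W$. A morphism killed by $R$ respects all flags.
\end{lemma}

\begin{proof}
The image of $\operatorname{Aut}W$ in $\mathrm{GL}(R(W))$ is parabolic. By the Bruhat decomposition, every flag therefore splits along a decomposition of $W$ into indecomposables. The rest is clear.
\end{proof}

\section{Criteria of finite representation type}

\subsection{A description of representations}
Let $A$ be a product of cyclic blocks, $M_1,\dots,M_r$ be $A$-modules and $s_1,\dots,s_r\geqslant1$. The associated \emph{framed algebra} is the basic algebra whose modules consist of an $A$-module $W$, linear maps $V_j\to\Hom_A(M_j,W)$, and for each $j$ a path $V_j\to\bullet\to\cdots\to\bullet$ with $s_j$ vertices. We write $x_j$ for the vertex carrying $V_j$. Replacing $M_j$ by a quotient module gives a quotient algebra.

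If $p\nmid|N|$, let $\Lambda$ be the framed algebra of $kH$ and the modules $M_S$, with all $s_j=s$.

\begin{proposition}\label{framed}
If $p\nmid|N|$, then $k\C$ has finite type if and only if $\Lambda$ does.
\end{proposition}

\begin{proof}
As a bimodule, $kX\cong\bigoplus_SM_S\otimes S^*$. So a representation of $\C$ consists of a $kG$-module $V$, a $kH$-module $W$ and linear maps $\Top_S(V)\to\Hom_{kH}(M_S,W)$. Suppose that $s>1$. As a $kG$-module, $S$ has a Sylow subgroup as vertex, and its restriction to every subgroup is semisimple. So its Green correspondent is simple, and $S$ has level $1$. By (B5) the functors $\Top_S$ are chain functors of length $s$ with disjoint supports. This is also true if $s=1$. Now apply Lemma \ref{arms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plain}]
If the Sylow subgroups of $H$ act trivially, then $p\nmid|N|$, and the preceding argument shows that all summands are plain. In general, non-projective plain summands have level $1$ by (B3). So the functors $\Hom(L,-)=\Soc_L$, for non-isomorphic plain summands $L$, are chain functors with disjoint supports. Lemma \ref{arms} turns $\Lambda$ into a quiver with underlying graph $\Gamma$, and Gabriel's theorem applies.
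\end{proof}

We may delete some of the vertices $x_S$ before applying this argument. Hence, if $k\C$ has finite type, every component of $\Gamma$ all of whose $M_S$ have only plain summands is Dynkin.

We shall also use the following dichotomy for $p\nmid|N|$. \emph{If $p\nmid|H_1|$, then all $M_S$ are projective; otherwise none is}, since $S$ is then a non-projective direct summand of the restriction of $M_S$ to $H_1$.

\subsection{Ordinary characters}
The following is Gabriel's semicontinuity argument \cite{Ga1}, carried out over a discrete valuation ring.

\begin{lemma}\label{deform}
If $k\C$ has finite type, then $\Gamma_0$ is Dynkin. If also $p\nmid|N|$, then $\Gamma_1$ is Dynkin. In particular, $H_1$ has at most three orbits on $\bar X$, and at most two if $p\nmid|N|$ and $s>1$.
\end{lemma}

\begin{proof}
We may assume $p>0$. Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Up to Morita equivalence, $k\C$ and $\Lambda$ lift to $\mathcal O$-orders. Their geometric generic fibres are hereditary, with underlying graphs $\Gamma_0$ and $\Gamma_1$ apart from isolated vertices.

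Suppose that such a generic fibre has infinitely many modules of dimension $c$. Its module variety then has an irreducible, locally closed, $\mathrm{GL}_c$-stable subset $Z$ on which $\dim\End$ is a constant $i$, with $\dim Z>c^2-i$. Enlarge $\mathcal O$ so that $Z$ and one of its points are defined over the fraction field. Every module contains a lattice, so the closure of $Z$ in the module scheme over $\mathcal O$ has a nonempty special fibre. By flatness this fibre has dimension $\dim Z$. By semicontinuity its points have $\dim\End\geqslant i$. So it meets infinitely many orbits, a contradiction.

Finally, the number of orbits of $H_1$ on $\bar X$ is the valency of the trivial character of $N$ in $\Gamma_0$.
\end{proof}

\begin{lemma}\label{mackey}
Suppose that $p\nmid|N|$ and that $H_0$ and $H_1$ have the same orbits on $\bar X$, say $\rho$ in number. Then $\sum_{S'}\dim\Hom_{kH}(M_{S'},M_S)\leqslant\rho$ for each $S$.
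\end{lemma}

\begin{proof}
Homomorphisms between trivial source modules lift, so we may work in characteristic zero. The sum is the length of the $N$-module $M_S^{H_0}$. For a double coset $H_1gH_1$ put $J=H_1\cap{}^gH_1$. The hypothesis gives $H_1=H_0J$ and ${}^gH_1={}^gH_0J$. So ${}^gS$ is simple over $J$, and the corresponding Mackey term contributes $({}^gS)^{H_0\cap J}$, which is zero or simple.
\end{proof}

\subsection{Coverings}
We construct a covering $\tilde\Lambda$ of a framed algebra $\Lambda$. Put $\tilde B=k$ for a simple block. Glue copies of the $\tilde B$ and of the vertices $x_S$, with their arms, along a forest $\mathcal T$ as follows. Each copy of $x_S$ has one edge for each summand $U$ of $M_S$. Each copy of $\tilde B$ has one edge for each summand $U$ in $B$ and each lift $\tilde U$ of $U$. The radical of the projective module at a copy of $x_S$ is the direct sum of its arm and the modules $\tilde U$ labelling its edges.

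Over each component of $\Lambda$ this is a Galois covering with free group. By \cite{Ga2,MP}, $\Lambda$ has finite type if and only if $\tilde\Lambda$ is locally representation-finite, and then the push-down functor is dense and preserves indecomposability.

A \emph{test tree} is obtained from a finite subtree of $\mathcal T$ by keeping the arms and replacing each copy of $\tilde B$ by one of the following:
\begin{itemize}
\item a section, each edge labelled $\tilde U$ being attached to a member which is a quotient of $\tilde U$;
\item a single indecomposable module $W$, with $\Hom(\tilde U,W)\neq0$ for each edge $\tilde U$.
\end{itemize}

\begin{lemma}\label{tree}
If $\Lambda$ has finite type, then its test trees are Dynkin and have bounded size.
\end{lemma}

\begin{proof}
Consider the $\tilde\Lambda$-modules supported on the subtree which satisfy two conditions. At a section, the structure maps land in the chosen subspaces $\Hom(V_i,-)\subseteq\Hom(\tilde U,-)$. At a single module $W$, the component is a direct sum of copies of $W$. This class is closed under direct summands.

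Pass to $\sHom(V_i,-)$ in the first case, and apply a fixed nonzero functional on each $\Hom(\tilde U,W)$ in the second. By (B4) this gives a dense additive functor to the representations of a quiver on the test tree. So that quiver has finite type. Its sincere indecomposables are direct summands of images of indecomposable $\tilde\Lambda$-modules, which have bounded dimension.
\end{proof}

A \emph{factor} of a summand $U$ is a non-projective quotient which is $U$ itself or has simple top. The surjection onto a factor lifts to $\tilde B$. So a factor of level $\ell$ gives as test tree the star
\begin{equation}\label{star}
(s,\ \ell-1,\ d-1-\ell),
\end{equation}
and if $U\neq M_S$ we may replace $s$ by $2$. Since $M_S^*\cong M_{S^*}$, restrictions on the levels of factors also hold for non-projective submodules with simple socle.

\subsection{Summands of permutation modules}

\begin{proposition}\label{necessary}
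If $p\geqslant11$, $p\nmid|N|$ and $k\C$ has finite type, then conditions {\rm(1)--(5)} of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
Every non-simple block has $d\geqslant11$. By \eqref{star}, factors have level $\pm1$ or $\pm2$, and level $\pm2$ forces $M_S=U$ and $s=1$. The same holds for non-projective submodules with simple socle.

\smallskip
\textbf{Step 1: the eight types, and condition (3).}
By (B3), a non-projective summand $U$ has level $1$, so it is a hook at a positive vertex $v$. Let $b_1,b_2,\dots$ be the numbers $b(v,-)$ of its composition factors, and let $\sigma$ be a proper partial sum. By (B2), the corresponding factor gives $\sigma\in\{1,2,d-2\}$, and the corresponding submodule gives $d-1-\sigma\in\{1,2,d-2\}$. So $\sigma\in\{1,d-2\}$. If $U$ is not simple, then $(b_i)$ is $(1,d-2)$, $(d-2,1)$ or $(1,d-3,1)$. The large term occurs only once, so $v$ is not exceptional. These are H1, H2 and H3.

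Let $U=P(T)$ be non-simple. Since $T$ is a factor, one side of $T$ has weight $1$ or $2$. Suppose first that $T$ is a leaf. The partial sums for the hook $U/\Soc U$ lie in $\{1,2,d-2,d-1\}$. So $(b_i)$ is one of
\[
(1,d-2),\qquad(1,1,d-3),\qquad(1,d-3,1),\qquad(1,1,d-4,1),
\]
giving P1--P4. Otherwise $T=E$ for a twig of valency two. Consider the hook with top $E$ at the other end of $E$; it has $b_1=2$. If it has more than two composition factors, then $b_1+b_2=d-2$ and $b_3=1$, so $U$ has a uniserial submodule of level $\pm3$. Hence $(b_i)=(2,d-3)$, giving P5.

By (B2), H2, H3, P3 and P5 have factors of level $2\eps_v$, and P2 has one of level $-2\eps_v$. The factors $(T_2,T_3)$, $(T_2,T_3,E)$ of P4 have levels $\mp2\eps_v$, and P5 also has the factor $\Omega^{-1}E$ of level $-2\eps_v$. The submodule $E$ of H1 has level $2$. This proves (3).

\smallskip
\textbf{Step 2: condition (2).}
Let a non-plain summand $U$ share a composition factor with another summand $U'$. The lighter side of any composition factor of $U$ has weight at most $4$, and it determines the twig $v$. So $U'$ is one of the leaves $T_i$ or belongs to the same twig.

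If $U'=T_i$, then $\eps_v=-1$ by (B3), so $U$ is projective. By the dichotomy $M_S\neq U$, so $U$ has type P1. Attaching both summands to a section at $T_1$ gives the star $(1,2,d-2)$, which is not Dynkin.

Now let $U'$ be non-plain. If $U$ and $U'$ have a common factor of level $\pm2$, we get a vertex of valency four. If one has a factor of level $\pm2$ and the other has a factor which is an adjacent hook, we get the star $(1,2,d-3)$. The inclusions $E\subset(T_1,E)$ for $a=2$ and $T_2\subset(T_1,T_2)$ for $a=3$ are such adjacencies: they are stably nonzero and involve a hook. This excludes all pairs except those with both members of type P1 or H1. Duality exchanges H1 and H2 and preserves P1, so only two summands of type P1 remain. These give a cycle or a double edge in $\Gamma_0$.

\smallskip
\textbf{Step 3: condition (1).}
Components involving only plain summands were treated after the proof of Theorem \ref{plain}. By (2) and (3), a non-plain summand not of type P1 gives a component $A_2$ or $A_3$.

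Let a summand $U$ of $M_S$ have type P1. Its two characters are end vertices of $\Gamma_1$ adjacent to $S$. By Lemma \ref{deform}, the rest of their component is a path starting at $S$. If all summands are projective, this is also a component of $\Gamma$. Otherwise $M_S=U\oplus L$ with $L$ a leaf, and $s=1$. We must show that $L$ occurs in no other $M_{S'}$. If it does, join a lift $\tilde U$, as a single module, to two copies of $x_S$, using the projective covers of its top and its socle. Join each copy to a section at $L$, and attach a copy of $x_{S'}$ there. This test tree has two branch points, a contradiction.

\smallskip
\textbf{Step 4: condition (4).}
By Step 1, the given summands $U,U'$ have factors $V,V'$ of levels $2$ and $d-2$. Lift $V$ to $[0,1]$. The intervals of level $d-2$ lying on a section through $[0,1]$ are $[i,i+d-3]$ with $4-d\leqslant i\leqslant0$. Adding $i=1,2$, which give lifts of $\Omega^{-1}V$ and $\Omega V$, we get $em$ consecutive values of $i$. As $e\geqslant2$, the module $V'$ has $m$ such lifts, or $m-1$ if $V'\cong\Omega^{\pm1}V$. Each gives a test tree with two branch points, unless the two edges attached to the section coincide.

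If $U$ and $U'$ are different summands, the edges differ, and $V'\not\cong\Omega^{\pm1}V$ by (2). This is a contradiction. So $U=U'$, of type P4 or P5, and the edges coincide only when the lifts of $V$ and $V'$ have the same projective cover.

For P4 the edges coincide for at most one lift of $V'$. Also $V'\not\cong\Omega^{\pm1}V$, since neither module has socle $T_2$. Hence $m=1$. For P5 they never coincide: the surjection $\Omega^{-1}E\to E$ has decomposable kernel $T_1\oplus E'$, so by (B4) it is not a map within a section. Hence $m-1=0$.

\smallskip
\textbf{Step 5: condition (5).}
The factors $T_1$ and $(T_1,E)$ of P1 have opposite levels $\pm1$, so one of them has level $d-1$. The sections through a module of level $1$ reach $d-1\geqslant e$ consecutive intervals of level $d-1$. So a leaf summand and a factor of any P1 summand in the same block have lifts on a common section. Going repeatedly around an oriented cycle now gives arbitrarily large test trees.
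\end{proof}

\section{Classifications of representation types}

\subsection{Reduction of a block}
In this subsection $p\nmid|N|$, conditions (1)--(5) of Theorem \ref{main} hold, and either $p\geqslant11$, or $p\geqslant5$ and all summands are projective. For a summand $U$ put $F_U=\Hom(U,-)$.

\begin{proposition}\label{block}
Let $B$ be a non-simple block. Let $\K_B$ be the category of $B$-modules $W$ equipped with a flag of prescribed length in $F_U(W)$ for each summand $U$ of type {\rm P1}, and with a subspace of $F_U(W)$ for each other non-plain summand $U$. Then $\K_B$ has finitely many indecomposables. The functors $F_L$, for non-isomorphic plain summands $L$, are chain functors on $\K_B$ with disjoint supports.
\end{proposition}

\begin{proof}
Identify isomorphic plain summands. Replace summands of types H1 and H3 by their projective covers, of types P1 and P3. This embeds $\K_B$ fully in a larger category and does not change the sets of composition factors. The new P3 have sign $+$, and we give H2 the sign $+$ too. By (3), (4) and the dichotomy, we are in one of two situations:
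\begin{enumerate}
\item[(I)] P4 and P5 do not occur, and all signed summands have the same sign, which is $+$ if $B$ has plain summands;
\item[(II)] $m=1$, one summand has type P4 or P5, and all others have type P1.
\end{enumerate}
Call a module \emph{private} to $U$ if its socle consists of composition factors of $U$. By (2), such a module is killed by $F_{U'}$ for every other summand $U'$.

\smallskip
\textbf{Step 1: separating subfunctors.}
Let $\gamma$ be the sum of the arrows around the twig of $U$, and let $W_T$ be the space of $W$ at $T$. For $U=P(T_i)$ we have $F_U(W)=W_{T_i}$. Define subfunctors
\[
I(W)=\gamma^iW_E,\qquad K(W)=\ker(\gamma^{a-i}\colon W_{T_i}\to W_E).
\]
We claim that $I+K$ is separating if $i=1$. Put $Z=(T_1,\dots,T_{a-1})$, and let $\phi$ be a functional on $W_{T_1}$ vanishing on $I+K$. Then $\phi=\psi\gamma^{a-1}$ for a functional $\psi$ on $W_E$. Now $\psi$ defines a map from $W$ to the injective module $P(E)$, and $\psi\gamma$ defines a map to $P(T_{a-1})$. The latter has image in $Z$, because $\phi\gamma=0$. Both $F_U(P(E))$ and $F_U(Z)$ are one-dimensional, and both maps induce $\phi$. Every vector of $I(W')$ comes from a map $P(E)\to W'$, and every vector of $K(W')$ from a map $Z\to W'$. As $P(E)$ and $Z$ are private, the claim follows. Dually, $I\cap K$ is separating if $i=a-1$.

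For $U=P(T)$ of type P4 or P5, let $\omega$ span the socle of $\End(U)$, acting on $W_T$. The same argument, with maps factoring through $U$, shows that $\im\omega$ and $\ker\omega$ are separating.

By Lemma \ref{split} we may replace the $F_U$ by the following \emph{layers}.
\[
\begin{array}{c|l|l}
U&\text{narrow layers}&\text{wide layer}\\ \hline
\text{plain}&F_U&\\
\mathrm{P1}&I\cap K,\quad F_U/(I+K)&\\
\mathrm{P2}&F_U/(I+K)&I+K\\
\mathrm{P3}&I\cap K&F_U/(I\cap K)\\
\mathrm{P4},\mathrm{P5}&\im\omega,\quad F_U/\ker\omega&\ker\omega/\im\omega\\
\mathrm{H2}&&F_U
\end{array}
\]
For P1 there is also the layer $(I+K)/(I\cap K)$. It is thin, with support $\{T_1,P(E)\}$, and all other layers vanish on these two modules. So it splits off as a problem of finite type, a quotient of one of type $D$. We discard it.

\smallskip
\textbf{Step 2: the layers.}
Call a map between indecomposables \emph{good} for a layer if it is nonzero under that layer and zero under all other narrow layers. A \emph{good chain} is a chain whose strict relations are realized by good maps. We claim the following.
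\begin{enumerate}
\item[(a)] All layers are thin. The support of a narrow layer is a good chain. The support of a wide layer consists of two good chains $C_1,C_2$ and at most one further module $Z_1$. This module is comparable, by good maps, with all members of $C_2$ except one, $Z_2$. Neither $Z_1$ nor $Z_2$ lies in another layer.
\item[(b)] No indecomposable lies in more than two layers.
\item[(c)] The wide layers and the plain layers have pairwise disjoint supports.
\end{enumerate}

For P1--P3, the narrow layers are subfunctors of $\Soc_T$ or quotients of $\Top_T$, where $U=P(T)$. For P4 and P5 they are thin and supported on $U$ alone. We now describe the wide layers.

\emph{Type P2.} The functor $K$ contains $\Soc_{T_1}$, and $\gamma$ embeds the quotient in $\Soc_{T_2}$. This gives the chains $C_2$ and $C_1$ respectively. They are disjoint, since both rays have sign $-\eps_v$. The quotient $(I+K)/K$ is supported on $Z_1=P(E)$. This module generates $I$, so it lies below all members of $C_2$ except $Z_2=T_1$.

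\emph{Type P3.} This is dual. It uses the rays of $\Top_{T_1}$ and $\Top_{T_2}$, of sign $\eps_v$.

\emph{Type H2.} The injective hull of $U$ is $P(T_1)$, so $F_U$ is an extension of $R_U$ by $\gamma W_{T_1}$. Let $C_1$ be the ray of $U$. Away from $P(E)$, the functor $\gamma W_{T_1}$ is a quotient of $\Top_{T_1}$. Its support is therefore a chain $C_2$, with the injective module $P(E)$ added as last element. The two rays are distinct and positive.

\emph{Type P4.} Here $m=1$, so non-projective indecomposables are multiplicity free strings. The chain $C_1$ is the ray of $\Top_{T_2}$ followed by the ray of $\Soc_{T_2}$; these meet at $T_2$. Any other string involving $T_2$ has $Z_2=(T_1,T_2,T_3)$ as a quotient or a submodule. The chain $C_2$ consists of $P(T_1)$, the strings mapping onto $Z_2$, the strings containing $Z_2$, and $P(T_3)$. Its two halves are ordered by $\Top_{T_1}$ and $\Soc_{T_3}$, and they meet at $Z_2$. The remaining module is $Z_1=P(E)$. It receives a map which is nonzero at $T_2$ from each member of $C_2$ below $Z_2$, and it admits such a map to each member above $Z_2$.

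\emph{Type P5.} Again $m=1$. The chain $C_1$ consists of the strings involving $E$ on the ray of $\Soc_{T_1}$, then $P(T_1)$, then the strings involving $E$ on the ray of $\Top_{T_1}$. The chain $C_2$ consists of the strings containing the hook $(E,E')$, then $Z_2=E$, then the strings mapping onto the hook $(E',E)$. By (B5), these two families lie on the rays of $(E,E')$ and of $\Omega^{-1}(E',E)=(E,T_1)$. Maps along these rays are nonzero at $E$, since the spaces of maps from the first hook, or to the second, are one-dimensional. The remaining module is $Z_1=P(E')$. It lies above the first family and below the second.

Thus each non-projective module in a layer lies on a ray allotted to that layer. The hooks of these rays involve only composition factors of $U$. By (2) and the description above, no ray is allotted to two layers. So non-invertible maps along the rays are good, by (B5).

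The other maps used above start or end at a private module. Apart from $U$ itself, these private modules lie in only one layer. A non-invertible map into $U$ misses its top, and one out of $U$ kills its socle. So these maps are good as well, and (a) holds.

A non-projective indecomposable lies on only two rays. A projective indecomposable $P$ in the support of $F_U$ is private and has $\dim F_U(P)\leqslant2$. This gives (b). In situation (I), the rays of the wide and plain layers are distinct and have the same sign. In situation (II) there is only one such layer. This gives (c).

\smallskip
\textbf{Step 3: elimination.}
Apply Lemma \ref{elim} successively to the narrow layers of the non-plain summands. At each step, a member of a good chain of another layer is replaced by a chain. The new relations are realized by identity maps, which are good by (b). The old relations are still realized by the old good maps. The modules $Z_1,Z_2$ are unaffected. So (a)--(c) persist.

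Only the plain and wide layers now remain. They have disjoint supports, and each wide layer carries a single subspace. In the poset of a wide layer, every three-element antichain contains both $Z_1$ and $Z_2$. No critical poset has two points common to all its three-element antichains. So Kleiner's theorem gives finite type, and the plain layers are still chain functors.
\end{proof}

\begin{proposition}\label{sufficient}
Under the hypotheses of this subsection, $k\C$ has finite type.
\end{proposition}

\begin{proof}
Order the non-simple blocks so that, for each arrow in (5), the target precedes the source. We remove them in this order.

Let $U$ be a non-plain summand of $M_S$ in the next block $B$. If $U$ is not of type P1, then the data at $x_S$ amount to a subspace of $F_U(W)$. If $U$ has type P1, then by (1) the rest of its component in $\Gamma$ is a path starting at $S$. By the dichotomy, this path involves a non-simple block only if $M_S=U\oplus L$ with $L$ a leaf. The block of $L$ has then already been replaced by arms. In both cases the data amount to a flag in $F_U(W)$, by Lemma \ref{arms}.

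By Proposition \ref{block} and Lemma \ref{arms}, we may now replace $B$, together with all these data, by arms at its plain summands. At the end we have a quiver whose graph is a union of components of $\Gamma$, except that some arms may have become longer. This happens only if $p\geqslant11$, to arms with at least ten vertices. A Dynkin diagram with such an arm has type $A$ or $D$, and it keeps that type when the arm is lengthened.
\end{proof}

Propositions \ref{necessary} and \ref{sufficient} prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{pG}]
Suppose that $k\C$ has finite type. Then $p\nmid|N|$ by Theorem \ref{modular}, which is proved independently below. Assume $H\neq H_1$. By Lemma \ref{deform}, $\Ind_{H_1}^H1=1+\chi$ with $\chi$ irreducible. A second neighbour of $\chi$ would give the star $(1,s-1,s+1)$ in $\Gamma_1$, which is not Dynkin. So $H_0$ has two orbits on $\bar X$.

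Since $s,d\geqslant5$, the star \eqref{star} shows that all factors have level $\pm1$, and likewise for submodules. The partial sums in Step 1 of Proposition \ref{necessary} then show that each summand is plain or of type P1. If $p$ divided $|H_1|$, then $k\bar X$ would be non-projective with two characters, and hence the sum of the leaf $k$ and another summand. This gives the test tree $(s-1,d-1,1)$, which is not Dynkin. So (2) holds.

Conversely, in case (1) all summands are plain and $\Gamma$ is a union of paths. In case (2) we may assume $H\neq H_1$. All summands are projective, and those of length three have type P1. By Lemma \ref{mackey}, the components of $\Gamma_0$ have at most three vertices, so $\Gamma$ is Dynkin. The same lemma shows that a summand of type P1 is a whole $M_S$ and occurs only once. Two different modules of type P1 have no common composition factor, since $d>4$. So Proposition \ref{sufficient} applies.
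\end{proof}

\subsection{Characteristic two}
A group with cyclic Sylow $2$-subgroups has a normal $2$-complement $O(\cdot)$, and its blocks are Morita equivalent to algebras $k[y]/(y^d)$. Put $J_\ell=k[y]/(y^\ell)$.

\begin{lemma}\label{local}
Let $p=2$ and let $|N|$ be odd. Suppose that a summand $U$ of $M_S$ is isomorphic to $J_\ell$ with $\ell\geqslant2$, in a block with $d\geqslant4$. If $k\C$ has finite type, then $\ell=2$, $d=4$, $M_S=U$ and $s=1$.
\end{lemma}

\begin{proof}
The covering of the block is a line $\cdots\to1\to2\to\cdots$, with a copy $x_i$ of $x_S$ attached at each $i$. The following vertex sets span convex subcategories without relations. If $\ell\geqslant3$, then $1,\dots,4,x_2,x_3$ give $\tilde D_5$. If $d\geqslant8$, then $1,\dots,7,x_6,x_7$ give the star $(1,2,5)$. If $x_S$ has a further neighbour, then $1,\dots,4,x_3,x_4$ and the further neighbour of $x_3$ give the star $(2,2,2)$.
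\end{proof}

In particular, case (c) of \cite[Proposition 4.1]{Li2} needs the proviso that the nontrivial group has order at most $4$, in agreement with \cite[Lemma 3.11]{Li2}.

\begin{proof}[Proof of Theorem \ref{two}]
By Lemmas \ref{deform} and \ref{local}, we may assume that $\Gamma_1$ is Dynkin and that the non-simple summands are as stated.

We first show that $H_0$ and $H_1$ have the same orbits on $\bar X$. Otherwise the permutation character of $N$ on the $H_0$-orbits has a nontrivial constituent $S$. It also contains $S^*$, and $S^*\neq S$ because $|N|$ is odd. In $\Gamma_0$, each of $S,S^*$ is adjacent to a nontrivial constituent of $\Ind_{H_1}^H1$. As this constituent has degree less than $n$, each has a further neighbour. Together with $1_H$, this gives a cycle, a double edge, or a star $(2,2,2)$ or $(1,3,3)$. So Lemma \ref{mackey} applies, with $\rho\leqslant3$.

Next we show that $n$ is odd or $n=2$. If $n$ is even, the summand of $k\bar X$ containing the trivial submodule is not simple, so it is $J_2$ and $|H|_2\leqslant4$. If $|H|_2=4$, then $k\bar X=J_2$ and $n=2$. If $|H|_2=2$, then $H_1\leqslant O(H)$. A proper subgroup of a group of odd order has at least three double cosets, so $\rho\leqslant3$ forces $H_1=O(H)$. Again $n=2$.

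Let $U$ be a non-simple summand of $M_S$. If $n=2$, then $M_S=U$ by Lemma \ref{mackey}. If $n$ is odd, then $\dim M_S$ is odd and $\dim U$ is even, so the same lemma gives $M_S=U\oplus L$ with $L$ simple. In both cases the bound in the lemma is attained by $S'=S$. So the summands of $M_S$ share their blocks with no other summand, and the component of $S$ in $\Gamma$ has type $A_3$ or $D$.

The problem thus splits according to the components of $\Gamma$. Those with only plain summands are covered by Theorem \ref{plain}. If $U$ is projective, its component amounts to a flag in a $k[y]/(y^2)$-module. The subfunctors $\im y\subseteq\ker y$ are separating. This leaves two flags on the multiplicity space of $J_2$ and one on that of $J_1$, a problem of finite type. If $d=4$, the component is the category algebra for $G=1$, $H=C_4$, $|X|=2$. It has finite type by the list of Bongartz and Gabriel \cite[\S7]{BG}; see \cite[Theorem 5.3]{Di}.
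\end{proof}

\subsection{The case where $p$ divides $|N|$}
Recall that a triangular bound quiver has infinite type if its Tits form vanishes on a nonzero non-negative vector \cite{Bo1}.

\begin{proof}[Proof of Theorem \ref{modular}]
Put $t=|H_1|_p$ and $r=|N|_p\geqslant2$.

\smallskip
\textbf{Case I: $H=H_1$.}
By \cite[Lemma 3.5 and Proposition 3.8]{Li2}, finiteness is unchanged if we replace $N$ by a Sylow $p$-subgroup and $G,H$ by its preimages. These preimages have cyclic Sylow subgroups and a quotient of order $p$, so they are $p$-nilpotent. Apart from blocks which split off, we are left with the algebra having vertices $V,W$, loops $x,y$, an arrow $\mu\colon V\to W$, and relations
\begin{equation}\label{dumb}
x^s=y^t=\mu x^r=0,\qquad y\mu=\mu x.
\end{equation}
Its $\mathbb Z$-covering contains a convex subcategory formed by the commutative square $V_0,V_1,W_0,W_1$ and the paths $V_1\to\cdots\to V_{s-1}$ and $W_{2-t}\to\cdots\to W_0$, with no other relation.

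If $s,t\geqslant4$, put $2$ at $V_0$ and $W_1$, and put $3,2,1$ along each path, starting from the square. If $\{s,t\}$ consists of $3$ and a number at least $6$, put $3$ at $V_0$ and $W_1$, and put $4,2$ and $5,4,3,2,1$ along the paths. The Tits form vanishes on these vectors. So finite type forces $1/s+1/t>1/2$.

This inequality means that either $r=s=t=3$, or $r=\min(s,t)=2$. These algebras have finite type by \cite[\S7]{BG} and \cite[Theorem 5.3]{Di}.

\smallskip
Now let $H\neq H_1$, and suppose that $k\C$ has finite type. By \cite[Lemma 3.3]{Li2}, applied to $\C^{\mathrm{op}}$, the subcategory with groups $G,H_1$ and biset $\alpha G$ has finite type. So $1/s+1/t>1/2$, and $p\leqslant3$. The quotient category $\bar\C$ with groups $G,H$ and biset $\bar X$ also has finite type, and its group $N$ is trivial. By Lemma \ref{deform}, $H$ is $2$-transitive on $\bar X$.

\smallskip
\textbf{Case II: $p=3$ is impossible.}
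Here $s=t=3$. If $3\mid n$, the Scott summand of $k\bar X$ has a vertex of order $3$ and lies in the principal block, which has $d\geqslant9$. Its level is $d/3$ by (B3), so the star \eqref{star} for $\bar\C$ is not Dynkin. Hence $|H|_3=3$ and $k\bar X=k\oplus U$ with $\End U=k$. If $U$ is not projective, two sections and the arm give the star $(2,2,2)$. So $U$ is simple and projective.

As $3\nmid|G_0|$, the right $kG$-module $kX$ is projective. So is $\Hom_{kH}(U,kX)$, and this module has a trivial quotient. Thus the bimodule $kX$ maps onto $(k\otimes k)\oplus(U\otimes P(k))$. Apply Lemma \ref{arms} to the $kH$-side. We obtain a framed algebra of finite type over $kG^{\mathrm{op}}$, with the modules $k$ and $P(k)$, and with $s_j=3$ and $1$ respectively.

The principal block of $kG$ is a Nakayama algebra of Loewy length $3$ with $e\leqslant2$. In its covering take $0\to1\to2$, with $0$ and $2$ lying over $k$. Attach the vertex of $P(k)$ at $0$ and at $2$, and attach the vertex of $k$, with its arm, at $2$. This gives the star $(1,3,3)$ without relations, a contradiction.

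\smallskip
\textbf{Case III: $p=2$, necessity.}
Here $r=2$. If $n$ is even, then $|H|_2\geqslant4$ and $k\bar X$ has a non-simple summand in the principal block. This contradicts Lemma \ref{local} for $\bar\C$. So $n$ is odd, $t=|H|_2$, and $k\bar X=k\oplus U$, where $U$ is simple with character $\chi$.

The group $O(H)$ is transitive on $\bar X$ but not $2$-transitive, so $\chi$ is reducible on $O(H)$. As $H/O(H)$ is a cyclic $2$-group, $\chi\epsilon=\chi$, where $\epsilon$ is the linear character of order two. Thus $\chi$ is adjacent in $\Gamma_0$ to the characters $1$ and $\epsilon$ of $N$. Since $\chi(1)<n$, each neighbour of $\chi$ has a further neighbour, so there is no third one. Hence $H_0$ has three orbits on $\bar X$.

The quotient biset $X/O(N)$ has $H$-character $1+\epsilon+2\chi$ and is free over $N/O(N)=C_2$. Its linearization is therefore $kC_2\oplus(U\otimes kC_2)$. So, up to Morita equivalence, $k\C$ has a quotient obtained from \eqref{dumb} by adding a vertex $Z$ and an arrow $\nu\colon V\to Z$ with $\nu x^2=0$. Consider its $\mathbb Z$-covering. If $s\geqslant4$, then $V_0,V_1,V_2,Z_0,Z_1,W_0$ span $\tilde D_5$. If $t\geqslant4$, the Tits form vanishes on the vector
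\[
(V_0,V_1,W_{-1},W_0,W_1,Z_0,Z_1)=(2,2,1,2,1,1,1).
\]
Hence $s=t=2$, and (2) holds.

\smallskip
\textbf{Case IV: $p=2$, sufficiency.}
Assume (2). As $|G_0|$ is odd, we may split off some blocks of $kG$ and assume $G=N$. Let $\C'$ be the subcategory with groups $O(N),O(H)$ and biset $O(H)\alpha$, and let $u\in H_1$ be an involution. Then $k\C=k\C'\rtimes\langle u\rangle$, and $k\C'$ is Morita equivalent to the path algebra of a bipartite quiver.

The group $O(H)$ is not $2$-transitive on $\bar X$. So $H_1\cap O(H)$ has the same three orbits as $H_0$, and $u$ exchanges the two nontrivial ones. By Lemma \ref{mackey}, the graph of $\C'$ has spectral radius at most $\sqrt3$. Its components thus have type $A_j$ with $j\leqslant5$, or $D_4$.

Two components exchanged by $u$ contribute a path algebra of Dynkin type. A $u$-stable matrix factor of $kO(N)$ or $kO(H)$ has odd degree, so it contains a $u$-fixed primitive idempotent. Hence a stable component $Q$ contributes $kQ\rtimes C_2$, with $C_2$ acting by a quiver automorphism. If this action is nontrivial, then $Q$ is $A_3$, $A_5$ or $D_4$. We obtain an algebra of Geiss, Leclerc and Schr\"oer of type $B_2$, $C_3$ or $B_3$, with minimal symmetrizer. These have finite type \cite[Proposition 13.1]{GLS}.

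Suppose that the action is trivial and $Q$ is not a point. For $u$-stable characters $\theta,\theta'$ of $O(N)$, the two nontrivial double cosets contribute equally to Mackey's formula. So
\[
\langle\Ind\theta,\Ind\theta'\rangle=\delta_{\theta\theta'}+2c(\theta,\theta')
\]
for some integer $c(\theta,\theta')$. As $Q$ is a tree, it follows that $Q$ contains only one $\theta$, and that $\theta$ has one or three neighbours. In the latter case $c(\theta,\theta)=1$, and an extension of $\theta$ to $N$ induces a character of $H$ with three constituents. But two-point stabilizers in $H$ have odd order, so Mackey's formula gives this character norm $1+c(\theta,\theta)=2$. Hence $Q=A_2$, and we obtain \eqref{dumb} with $r=s=t=2$, which has finite type.
\end{proof}

\section{The characteristics three, five and seven}

We first show that the bound on $p$ in Theorem \ref{main} cannot be lowered.

\begin{example}\label{sharp}
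Let $p\geqslant5$, $G=\mathbb F_p^\times$, $H=\mathrm{GL}_2(p)$ and $X=\mathbb F_p^2\setminus\{0\}$. The module $k\bar X$ is the sum of the trivial and Steinberg modules, and it contributes a path to $\Gamma$. The other $M_S$ lie in distinct non-principal blocks with $m=1$. Each is a hook $U=(T,T')$, and the level $\ell=\dim T$ of $T$ takes all values from $2$ to $p-1$. The value $\ell=3$ violates condition (2) of Theorem \ref{main}. So $k\C$ has infinite type for $p\geqslant11$.

For $p=5,7$, however, it has finite type. The functor $F_U$ is thin. The non-projective modules containing $T$ form a grid, the product of chains of lengths $\ell$ and $p-\ell$. The non-projective modules containing $U$ form a chain below all other points, and $P(T)$ is the greatest point. The remaining point $P(T')$ is comparable with everything except part of the ray of $U$. So all three-element antichains, and hence all critical subposets, lie in the grid. But the grid is the poset of the subspace problem given by the star $(1,\ell-1,p-1-\ell)$, which is Dynkin for $p\leqslant7$.
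\end{example}

For the general test, let $p\nmid|N|$ and let $q$ be the Tits form of $\tilde\Lambda$. It is the sum of the Tits forms of the copies of $\tilde B$, those of the paths starting at the copies $x$ of the $x_S$, and the terms
\[
z_x\sum_w\bigl(\dim\Ext^1(\tilde U,w)-\dim\Hom(\tilde U,w)\bigr)z_w,
\]
one for each edge $\tilde U$ at $x$. Here $w$ runs over the simple modules of the corresponding copy of $\tilde B$. Thus $q$ can be read off from the Brauer trees and the positions of the summands on them. Write $|z|=\sum z_i$ and $b=2\dim\Lambda+1001$.

\begin{theorem}\label{test}
Let $p$ be arbitrary and suppose that $p\nmid|N|$. Then $k\C$ has finite type if and only if every non-negative integer vector $z$ satisfies
\[
q(z)\geqslant1\ \text{ if }\ 0<|z|<b,\qquad q(z)\geqslant2\ \text{ if }\ |z|=b.
\]
Only vectors with connected support need be tested, and there are finitely many of these up to the covering group.
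\end{theorem}

\begin{proof}
Choose a finite subtree of $\mathcal T$. In each of its copies of $\tilde B$ choose a finite connected convex subcategory containing the supports of the labels $\tilde U$. Together with the arms we obtain a convex subcategory $\Lambda'$ of $\tilde\Lambda$, and these subcategories exhaust each component of $\tilde\Lambda$.

We check the separation condition for $\Lambda'$. This says that, after the predecessors of a vertex are deleted, the indecomposable summands of the radical of its projective module have their supports in different components. It holds at the vertices $x$ and on the arms because $\mathcal T$ is a forest. It holds within each convex subcategory of $\tilde B$ by \cite{BLS,BrG}. It remains true there in $\Lambda'$: if $x$ is not a predecessor of $w$, then the support of the corresponding $\tilde U$ is connected and contains no predecessor of $w$, so $x$ joins no two components.

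Hence $\Lambda'$ has a preprojective component \cite{BL}. By \cite[Theorem 3.3]{Bo1}, it has finite type if and only if its Tits form is weakly positive, and its indecomposables then correspond bijectively to the positive roots.

If $\Lambda$ has finite type, its indecomposables have dimension less than $b$ by \cite[\S5]{Bo2}. The stated inequalities follow.

Conversely, assume these inequalities. Suppose that $|z|>b$ and $q(z)\leqslant1$. The associated bilinear form satisfies $\sum z_i(z,e_i)=2q(z)$, so $(z,e_i)\geqslant q(z)$ for some $i$ in the support of $z$. Then $q(z-e_i)\leqslant1$. Repeating this step, we reach a vector of size $b$, a contradiction. So $q$ is weakly positive and all its positive roots have size less than $b$. Therefore $\tilde\Lambda$ is locally representation-finite, and Proposition \ref{framed} applies.

The last assertion holds because the terms of $q$ linking different components of a support are non-negative.
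\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem{BL} R. Bautista and F. Larri\'on, \emph{Auslander--Reiten quivers for certain algebras of finite representation type}, J. London Math. Soc. 26 (1982), 43--52.

\bibitem{BLS} R. Bautista, F. Larri\'on and L. Salmer\'on, \emph{On simply connected algebras}, J. London Math. Soc. 27 (1983), 212--220.

\bibitem{Bo1} K. Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. 28 (1983), 461--469.

\bibitem{Bo2} K. Bongartz, \emph{A criterion for finite representation type}, Math. Ann. 269 (1984), 1--12.

\bibitem{BG} K. Bongartz and P. Gabriel, \emph{Covering spaces in representation theory}, Invent. Math. 65 (1982), 331--378.

\bibitem{BrG} O. Bretscher and P. Gabriel, \emph{The standard form of a representation-finite algebra}, Bull. Soc. Math. France 111 (1983), 21--40.

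\bibitem{Di} K. Dietrich, \emph{Representation type of EI-categories}, arXiv:1104.2339.

\bibitem{Ga1} P. Gabriel, \emph{Finite representation type is open}, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem{Ga2} P. Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. 903, Springer, 1981, 68--105.

\bibitem{GR} P. Gabriel and Ch. Riedtmann, \emph{Group representations without groups}, Comment. Math. Helv. 54 (1979), 240--287.

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), 61--158.

\bibitem{Gr} J. A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974), 197--213.

\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

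\bibitem{HL} G. Hiss and C. Lassueur, \emph{The classification of the trivial source modules in blocks with cyclic defect groups}, Algebr. Represent. Theory 24 (2021), 673--698; arXiv:1908.07833.

\bibitem{Ja} G. J. Janusz, \emph{Indecomposable modules for finite groups}, Ann. of Math. 89 (1969), 209--241.

\bibitem{Kl} M. M. Kleiner, \emph{Partially ordered sets of finite type}, Zap. Nauchn. Sem. LOMI 28 (1972), 32--41.

\bibitem{Li1} L. Li, \emph{A characterization of finite EI categories with hereditary category algebras}, J. Algebra 345 (2011), 213--241.

\bibitem{Li2} L. Li, \emph{On the representation types of category algebras of finite EI categories}, arXiv:1206.3613.

\bibitem{MP} R. Mart\'inez-Villa and J. A. de la Pe\~na, \emph{Automorphisms of representation finite algebras}, Invent. Math. 72 (1983), 359--362.

\bibitem{Ri} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

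\end{thebibliography}

\end{document}
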